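\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{The Rokhlin Property and Tracial Rank Zero:\\ A Short Proof of a Theorem of Lin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lin's theorem that tracial rank zero passes from a simple amenable \CA\ $A$ satisfying the UCT to $A\rtimes_\af\Z$, when $\af$ has the tracial cyclic Rokhlin property and a power of $\af$ is trivial in $KL(A,A)$. The finite dimensional subalgebras of the crossed product are given by an explicit formula, obtained by rotating the two ends of one Rokhlin tower into each other. When a power of $\af$ is approximately inner, neither amenability nor the UCT is needed. We also recover Lin's results on automorphisms which fix a tracially dense subgroup of $K_0(A)$.
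\end{abstract}

\section{Introduction}

Rokhlin towers have been a basic tool for automorphisms of operator algebras since the work of Connes (\cite{Con}). Kishimoto used them to show that certain crossed products of simple A$\mathbb T$-algebras of real rank zero are again of this type (\cite{K95}, \cite{K98}). His work leads to the following question, considered in \cite{LO}, \cite{OP} and \cite{Lin}.

\medskip
{\bf Problem.} Is tracial rank zero inherited by the crossed product of a unital separable simple \CA\ $A$ by an automorphism $\af$ with a Rokhlin property?
\medskip

The main theorem of Lin's paper, \cite[Theorem 3.4]{Lin}, gives a positive answer when $A$ is amenable and satisfies the Universal Coefficient Theorem (UCT), $\af$ has the tracial cyclic Rokhlin property, and $[\af^J]=[{\rm id}_A]$ in $KL(A,A)$ for some $J\ge1$. His proof begins with a uniqueness theorem, by which $\af^J$ is approximately inner. The real work comes after that. An AH model of $A$, Bott maps and the Basic Homotopy Lemma are used to approximate $(A\rtimes_\af\Z)\otimes Q$ tracially by circle algebras, where $Q$ is the universal UHF-algebra. The circles are removed by the real rank theorem of Osaka and Phillips (\cite{OP}). The factor $Q$ is removed by a classification theorem (\cite{LN}) and the $\mathcal Z$-stability theorem of Matui and Sato (\cite{MS}).

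The theorem can now also be deduced from general structure theory. One first shows that the crossed product has real rank zero and is $\mathcal Z$-stable. One then applies \cite{TWW}, \cite{CETWW} and \cite{W}, or the recent \cite[Theorem 13.8]{Lin26}, which does not require the UCT; see also \cite[Corollary 5.9]{ELNW}. That route is very general, but it rests on results much deeper than the one to be proved.

Here we go from approximate innerness to the conclusion by a direct computation. We quote no theorem about the crossed product, and use only the basic properties of tracial rank zero for $A$. The idea is as follows. Let $u$ be the unitary implementing $\af$. Choose a large finite dimensional subalgebra $B\subset A$ containing a unitary $w$ which approximately implements $\af^k$, and cut $1_B$ by the base of a Rokhlin tower to get a projection $q$. A given finite subset of $A$ then acts on the partial isometries $q$ and $u^kwq$ through nearly the same elements of $B$. We may therefore rotate one slowly into the other while moving along the tower. This produces a copy of $M_k(B)$ in which $u$ becomes a weighted cyclic shift.

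The slow rotation is Berg's technique (\cite{B}). It was applied to transformation group \CA s by Pimsner (\cite{Pi}), Putnam (\cite{Pu}) and Lin and Phillips (\cite{LP}). Kishimoto (\cite[Lemma 2.1]{K95}) and Lin and Osaka (\cite[Section 3]{LO}) used it inside $A$ to make towers cyclic. What we add is that, performed in the crossed product with the twist $w$, it gives the required finite dimensional algebra at once.

In section 3 we carry this out and prove Lin's theorem (Theorem \ref{TM}). The construction itself (Theorem \ref{TA}) applies to nonamenable algebras as well. Its approximately inner case was stated in \cite[Section 3]{LO}, but the argument there depends on \cite[2.9]{LO}, which needed correction (see \cite[Remark 3.5]{Lin}). Section 4 is not used for the main theorem. There we recover the other two theorems proved in \cite{Lin}, in which the $KL$ condition is replaced by a condition on $K_0(A)$.

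\section{Preliminaries}

The following conventions are in force throughout.

(i) $A$ is a unital separable simple infinite dimensional \CA. (The algebra $\mathbb C$ satisfies Definition \ref{DR} vacuously and is tacitly excluded in \cite{Lin} too. No automorphism of $M_n$, $n\ge2$, satisfies it.) Its tracial state space is $T(A)$, and $\rho_A:K_0(A)\to{\rm Aff}(T(A))$ is the pairing with traces.

(ii) For a projection $p$ and a positive element $c$ of a \CA\ $C$, $[p]\le[c]$ means that $p$ is Murray--von Neumann equivalent to a projection in $\overline{cCc}$. The notations $x\in_\ep S$ and $x\approx_\ep y$ mean ${\rm dist}(x,S)<\ep$ and $\|x-y\|<\ep$.

(iii) The canonical unitary $u\in A\rtimes_\af\Z$ satisfies $u^*au=\af(a)$. Thus $au^j=u^j\af^j(a)$.

(iv) We put $C^\infty=\ell^\infty(C)/c_0(C)$, which contains $C$ as the constant sequences. Automorphisms act on it termwise. By the usual perturbation lemmas (\cite[Section 2.5]{Lbk}), a homomorphism from a finite dimensional \CA\ to $C^\infty$ lifts to a sequence of homomorphisms into $C$. Likewise, a unitary of a corner lifts to unitaries of the lifted corners, and lifts of equivalent projections are eventually equivalent.

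(v) $T_\infty$ is the set of traces on $A^\infty$ of the form $\{x_\nu\}\mapsto\lim_{\nu\to\omega}\tau_\nu(x_\nu)$, with $\tau_\nu\in T(A)$ and $\omega$ a free ultrafilter. If $x$ is represented by positive elements $x_\nu$ and $\tau(x)<t$ for all $\tau\in T_\infty$, then for all large $\nu$ we have $\tau(x_\nu)<t$ for all $\tau\in T(A)$.

\begin{df}[\cite{Ltr}]\label{DT}
For a unital simple \CA\ $C$, {\it tracial rank zero}, written $TR(C)=0$, means the following. Given a finite set $\F\subset C$, $\ep>0$ and $c\in C_+\setminus\{0\}$, some finite dimensional \SCA\ $D\subset C$, with unit $p$, satisfies
\begin{itemize}
\item[(1)] $\|px-xp\|<\ep$ and $pxp\in_\ep D$ for $x\in\F$;
\item[(2)] $[1-p]\le[c]$.
\end{itemize}
\end{df}

Suppose that $TR(A)=0$. We use the following standard facts (\cite{Ltr}, \cite[Chapter 3]{Lbk}). The algebra $A$ has real rank zero and stable rank one. Its nonzero corners, $M_n(A)$ and $A\otimes Q$ have tracial rank zero. It has {\it comparison}: if $p,q$ are projections over $A$ with $\tau(p)<\tau(q)$ for all $\tau\in T(A)$, then $[p]\le[q]$. Finally, by \cite[Theorem 1.1]{Z}, projections are almost divisible:
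\begin{itemize}
\item[(D)] Given a projection $f\in A$, $N\ge1$ and $\eta>0$, there is a homomorphism $h:M_N\to fAf$ with $\tau(f-h(1))<\eta$ for all $\tau\in T(A)$.
\end{itemize}
In particular, every nonzero corner contains nonzero projections of uniformly small trace.

\begin{df}[\cite{OP}, \cite{LO}]\label{DR}
The {\it tracial Rokhlin property} for $\af\in\Aut(A)$ means the following. Given a finite set $\F\subset A$, $\ep>0$, $n\ge1$ and $c\in A_+\setminus\{0\}$, one can find mutually orthogonal projections $P_0,\dots,P_n\in A$ with
\begin{itemize}
\item[(1)] $\|\af(P_l)-P_{l+1}\|<\ep$ for $0\le l<n$;
\item[(2)] $\|P_la-aP_l\|<\ep$ for $0\le l\le n$ and $a\in\F$;
\item[(3)] $[1-\sum_lP_l]\le[c]$.
\end{itemize}
The {\it tracial cyclic Rokhlin property} asks in addition that $\|\af(P_n)-P_0\|<\ep$.
\end{df}

The hypothesis on $KL$ enters through the standard uniqueness theorem.

\begin{thm}[{\cite[Theorem 2.3]{Lcan}; see also \cite{D}}]\label{U}
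Let $A$ be amenable, satisfy the UCT and have $TR(A)=0$. Let $A_1$ be a unital separable simple \CA\ with $TR(A_1)=0$. Then two unital homomorphisms $A\to A_1$ with the same class in $KL(A,A_1)$ are approximately unitarily equivalent.
\end{thm}

With section 4 in mind, we allow a small corner to be discarded in the definition of approximate innerness. This is a variant of the tracial approximate innerness of Phillips (\cite{Ph}). For the main theorem the reader may take $r=1$.

\begin{df}\label{DI}
We call $\beta\in\Aut(A)$ {\it approximately inner on large corners} if, for every finite set $\G\subset A$ and $\dt>0$, there are a projection $r\in A$ and a unitary $z$ of $rAr$ such that
\begin{equation}\label{eI}
\|ra-ar\|<\dt,\qquad \|\beta(a)z-za\|<\dt,\qquad \tau(1-r)<\dt
\end{equation}
for all $a\in\G$ and $\tau\in T(A)$.
\end{df}

This property passes to $\beta^n$ for $n\ge1$, because $\|\beta^n(a)z^n-z^na\|<n\dt$ when $\G$ contains $a,\beta(a),\dots,\beta^{n-1}(a)$. It also implies $\tau\circ\beta=\tau$ for all $\tau\in T(A)$, since for a contraction $a\in\G$,
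$$
\tau(\beta(a))\approx_\dt\tau(\beta(a)zz^*)\approx_\dt\tau(zaz^*)=\tau(ar)\approx_\dt\tau(a).
$$

\begin{lem}\label{Lw}
Let $TR(A)=0$ and let $\beta$ be approximately inner on large corners. For every finite set $\G$ in the unit ball of $A$ and $\dt>0$, there are a finite dimensional \SCA\ $B\subset A$ with unit $p$ and a unitary $w$ of $B$ such that
$$
ap\in_\dt B,\qquad \|\beta(a)w-wa\|<\dt,\qquad \tau(1-p)<\dt
$$
for all $a\in\G$ and $\tau\in T(A)$.
\end{lem}

\begin{proof}
Put $\eta=\min\{\dt,1\}/12$ and choose $r,z$ as in (\ref{eI}) for $\G$ and $\eta$. Apply Definition \ref{DT} in $rAr$ to the set $r\G r\cup\{z\}$, the tolerance $\eta$ and a projection of small trace. This gives $B$ and $p\le r$ with $\tau(1-p)<2\eta$ for all $\tau\in T(A)$. For $a\in\G$,
$$
ap\approx_\eta(rar)p\approx_\eta p(rar)\approx_\eta pa
\qquad\text{and}\qquad ap\in_{3\eta}B.
$$
Choose $y\in B$ with $\|y-zp\|<2\eta$. Since $(zp)^*(zp)=p$, the singular values of $y$ in $B$ are within $2\eta$ of $1$. So $w=y|y|^{-1}$ is a unitary of $B$ with $\|w-zp\|<4\eta$, and
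\[
\beta(a)w\approx_{4\eta}\beta(a)zp\approx_\eta zap\approx_{3\eta}zpa\approx_{4\eta}wa.\qedhere
\]
\end{proof}

\begin{lem}\label{Le}
Let $TR(A)=0$, let $\af$ have the tracial Rokhlin property and let $N\ge2$. There is a projection $e\in A^\infty\cap A'$ such that the projections
$$
e_j=\af^{-j}(e)=u^jeu^{-j},\qquad 0\le j<N,
$$
are mutually orthogonal and $\tau(\sum_je_j)=1$ for all $\tau\in T_\infty$.
\end{lem}

\begin{proof}
Apply Definition \ref{DR} with $n=N-1$ to increasing finite sets with dense union, tolerances $1/\nu$, and nonzero projections of trace less than $1/\nu$. Let $e$ be the class of the resulting sequence of projections $P_{N-1}$.
\end{proof}

\section{Tracial rank zero}

The first lemma is known (\cite{K81}, \cite{JO}). With a tower at hand its proof is short.

\begin{lem}\label{Lh}
Let $TR(A)=0$, let $\af$ have the tracial Rokhlin property and put $C=A\rtimes_\af\Z$. For every $c\in C_+\setminus\{0\}$ there is a nonzero projection $f\in A$ with $[f]\le[c]$ in $C$. In particular, $C$ is simple.
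\end{lem}

\begin{proof}
The canonical expectation $E:C\to A$ is faithful, so we may assume $\|E(c)\|=1$. By real rank zero there is a nonzero projection $r\in A$ with $\|rE(c)r-r\|<1/2$. Choose $N\ge2$ and $c'=\sum_{|j|<N}a_ju^j$ with $a_j\in A$, $a_0=E(c)$ and $\|c-c'\|<1/2$. Take $e$ from Lemma \ref{Le}. Then $eu^je=0$ for $0<|j|<N$, so $ec'e=E(c)e$ and
$$
\|(re)c(re)-re\|<1.
$$
Also $re\ne0$, because $a\mapsto ae$ is a nonzero homomorphism on the simple algebra $A$. Lifting $re$, we find a nonzero projection $f\in A$ with $\|fcf-f\|<1$. Put $x=c^{1/2}(fcf)^{-1/2}$, with the inverse taken in $fCf$. Then $x^*x=f$ and $xx^*\in\overline{cCc}$.

It follows that every nonzero ideal of $C$ meets $A$ nontrivially, and so contains $1$.
\end{proof}

\begin{thm}\label{TA}
Let $TR(A)=0$ and let $\af\in\Aut(A)$ have the tracial Rokhlin property. If $\af^J$ is approximately inner for some $J\ge1$, or merely approximately inner on large corners, then $TR(A\rtimes_\af\Z)=0$.
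\end{thm}

\begin{proof}
Put $C=A\rtimes_\af\Z$. Fix a finite set $\F$ in the unit ball of $A$, a nonzero projection $f\in A$, and $\ep>0$ with $2\ep<\min_{\tau\in T(A)}\tau(f)$. We shall find a finite dimensional \SCA\ $D\subset C$ such that
\begin{equation}\label{goal}
x1_D\in_\ep D\quad\text{for } x\in\F\cup\{u,u^*\},\qquad [1-1_D]\le[f].
\end{equation}
This is enough. Indeed, the seminorm $\Delta(x)={\rm dist}(x1_D,D)$ satisfies $\Delta(x)\le\|x\|$ and $\Delta(xy)\le\|x\|\Delta(y)+2\Delta(x)\|y\|$. So (\ref{goal}) lets us make $\Delta$ small on any given finite subset of $C$. If $\Delta(x)$ and $\Delta(x^*)$ are small, then (1) of Definition \ref{DT} holds for $x$. Condition (2) and simplicity follow from Lemma \ref{Lh}.

\medskip
{\it The choices.} Take a positive multiple $m$ of $J$ with $\pi/(2m)<\ep$, and put $k=m^2$ and $\dt=\ep/(3k)$. Apply Lemma \ref{Lw} to $\af^k$, the set $\bigcup_{0\le j<k}\af^j(\F)$ and $\dt$, obtaining $B$, $p$ and $w$. Apply Lemma \ref{Le} with $N=k+m$, obtaining $e$. The projection $q=pe$ commutes with $B$. In $C^\infty$ put
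$$
x_j=u^jq,\qquad y_j=u^{k+j}wq,\qquad q_j=u^jqu^{-j}=\af^{-j}(q)\qquad(j\ge0).
$$
The $k+m$ partial isometries $x_0,\dots,x_{k-1},y_0,\dots,y_{m-1}$ all have initial projection $q$. Their range projections are $q_0,\dots,q_{k+m-1}$, which are mutually orthogonal because $q_j\le e_j$.

\medskip
{\it The subalgebra.} Let $\theta_j=\frac\pi2\min\{j/m,1\}$ and define
\begin{equation}\label{ev}
v_j=(\sin\theta_j)\,x_j+(\cos\theta_j)\,y_j,\qquad 0\le j\le k.
\end{equation}
Thus $v_0=y_0$, and $v_j=x_j$ for $j\ge m$. Consequently
\begin{equation}\label{erel}
v_j^*v_j=q,\quad v_i^*v_j=0\quad(0\le i,j<k,\ i\ne j),\qquad v_k=v_0w^*.
\end{equation}
Since $q$ commutes with $B$, the formula
$$
\Phi\big((b_{ij})\big)=\sum_{i,j=0}^{k-1}v_ib_{ij}v_j^*
$$
defines a homomorphism $\Phi:M_k(B)\to C^\infty$. Put $P=\Phi(1)=\sum_{j<k}v_jv_j^*$.

\medskip
{\it The unitary $u$.} By (\ref{erel}), $S=\sum_{j<k}v_{j+1}v_j^*$ is a unitary of $\Phi(M_k(B))$, namely the image of the cyclic shift with corner entry $w^*$. For $0\le j<k$ put
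$$
\xi_j=v_j-u^*v_{j+1}=(\sin\theta_j-\sin\theta_{j+1})\,x_j+(\cos\theta_j-\cos\theta_{j+1})\,y_j.
$$
These elements vanish for $j\ge m$. They satisfy $\xi_i^*\xi_j=0$ for $i\ne j$, and $\xi_j^*\xi_j\le(\pi/(2m))^2q$. Since $uP-S=u\sum_j\xi_jv_j^*$, we get $(uP-S)^*(uP-S)\le(\pi/(2m))^2P$. Also $u^*P-S^*=u^*(S-uP)S^*$. Hence
\begin{equation}\label{eu}
\|uP-S\|<\ep\qquad\text{and}\qquad\|u^*P-S^*\|<\ep.
\end{equation}

{\it The set $\F$.} Let $a\in\F$. For $0\le j<k$ put $a_j=\af^j(a)$ and choose $b_j\in B$ with $\|a_jp-b_j\|<\dt$. Then
\begin{equation}\label{exy}
\begin{aligned}
ax_j&=u^ja_jq\approx_\dt u^jb_jq=x_jb_j,\\
ay_j&=u^{k+j}\af^k(a_j)wq\approx_\dt u^{k+j}wa_jq\approx_\dt u^{k+j}wb_jq=y_jb_j.
\end{aligned}
\end{equation}
The same $b_j$ appears in both lines, so $\|av_j-v_jb_j\|<3\dt$. Therefore
\begin{equation}\label{ea}
\|aP-\Phi(\diag(b_0,\dots,b_{k-1}))\|<3k\dt=\ep.
\end{equation}

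{\it The complement.} For $0\le j<m$, the element $v_j'=(\cos\theta_j)x_j-(\sin\theta_j)y_j$ is a partial isometry with initial projection $q$, and $v_jv_j^*+v_j'(v_j')^*=q_j+q_{k+j}$. Hence
$$
1-P=\Big(1-\sum_{j<k+m}q_j\Big)+\sum_{j<m}v_j'(v_j')^*.
$$
As $v_j'(v_j')^*$ is equivalent to $q_{k+j}$, the projection $1-P$ is equivalent in $C^\infty$ to
$$
g=1-\sum_{j<k}q_j\in A^\infty.
$$
Let $\tau\in T_\infty$. Since $\tau\circ\af^m=\tau$, the tower $e_0,\dots,e_{k+m-1}$ splits into $m+1$ consecutive blocks of length $m$, each of trace $1/(m+1)$. Moreover $e_j-q_j\le\af^{-j}(1-p)$. So
\begin{equation}\label{eg}
\tau(g)=\frac1{m+1}+\sum_{j<k}\tau(e_j-q_j)\le\frac1{m+1}+k\dt<2\ep.
\end{equation}

Now lift $\Phi$ to homomorphisms $\Phi_\nu:M_k(B)\to C$, and $g$ to projections $g_\nu\in A$. Put $D=\Phi_\nu(M_k(B))$ with $\nu$ large. The first half of (\ref{goal}) follows from (\ref{eu}) and (\ref{ea}). The projection $1-1_D$ is equivalent to $g_\nu$, and $\tau(g_\nu)<2\ep<\tau(f)$ for all $\tau\in T(A)$ by (\ref{eg}). Comparison in $A$ gives the second half.
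\end{proof}

Lin's theorem follows at once.

\begin{thm}[{\cite[Theorem 3.4]{Lin}}]\label{TM}
Let $A$ be amenable, satisfy the UCT and have $TR(A)=0$. Let $\af\in\Aut(A)$ have the tracial cyclic Rokhlin property, or just the tracial Rokhlin property. If $[\af^J]=[{\rm id}_A]$ in $KL(A,A)$ for some $J\ge1$, then $TR(A\rtimes_\af\Z)=0$.
\end{thm}

\begin{proof}
By Theorem \ref{U}, $\af^J$ is approximately inner. Apply Theorem \ref{TA}.
\end{proof}

\begin{rem}
In \cite{Lin} the unitary which implements $\af^k$ is spread over a cyclic tower as a product of unitaries close to $1$. This calls for a controlled homotopy. The return map of that tower is a unitary whose spectrum may be the whole circle, which is why circle algebras appear. In (\ref{ev}) we use only the orthogonality of the levels and close the tower ourselves. The return map is then $w^*$, which already lies in $B$. The price is the loss of $m$ levels out of $m^2+m$.
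\end{rem}

\section{Tracial Rokhlin Property}

We now weaken the $KL$ condition to the requirement that a power of $\af$ fix every trace. For this we need the existence theorem which accompanies Theorem \ref{U}.

\begin{thm}[\cite{D}; see also \cite{LN}]\label{E}
Let $A$ and $A_1$ be as in Theorem \ref{U}. Suppose that $\kappa\in KK(A,A_1)$ sends $[1]$ to $[1]$ and $K_0(A)_+\setminus\{0\}$ into $K_0(A_1)_+\setminus\{0\}$. Then some unital homomorphism $A\to A_1$ has the same class as $\kappa$ in $KL(A,A_1)$.
\end{thm}

The next lemma is a well known form of approximate divisibility (cf.\ \cite[Section 1]{OP}). We use it to pass from $A\otimes Q$ to $A$, in the manner of \cite[Lemma 2.4]{MS}.

\begin{lem}\label{Ld}
If $TR(A)=0$ and $N\ge1$, there is a homomorphism $h:M_N\to A^\infty\cap A'$ with $\tau(h(1))=1$ for all $\tau\in T_\infty$.
\end{lem}

\begin{proof}
Given a finite set $\F\subset A$ and $\eta>0$, choose a finite dimensional $B$ with unit $p$ as in Definition \ref{DT}, with tolerance $\eta$ and with $\tau(1-p)<\eta$ for all $\tau\in T(A)$. Let $\{d^{(l)}_{ij}\}$ be matrix units for $B$. Apply (D) to get homomorphisms $h_l:M_N\to d^{(l)}_{11}Ad^{(l)}_{11}$ such that
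$$
h'(x)=\sum_{l,i}d^{(l)}_{i1}h_l(x)d^{(l)}_{1i}
$$
satisfies $\tau(1-h'(1))<2\eta$ for all $\tau\in T(A)$. The range of the homomorphism $h'$ lies in $pAp$ and commutes with $B$. So $\|ah'(x)-h'(x)a\|\le4\eta\|x\|$ for $a\in\F$. Now let $\F$ increase to a dense set and let $\eta\to0$.
\end{proof}

\begin{lem}\label{Lt}
Let $A$ be amenable, satisfy the UCT and have $TR(A)=0$. If $\beta\in\Aut(A)$ and $\tau\circ\beta=\tau$ for all $\tau\in T(A)$, then $\beta$ is approximately inner on large corners.
\end{lem}

\begin{proof}
Fix a finite set $\G\subset A$, $0<\dt<1$ and an integer $n>1/\dt$. Put $A_1=A\otimes Q$, $\iota(a)=a\otimes1$ and $\rho=\rho_{A_1}$. The groups $K_i(A_1)$ are rational vector spaces. So the UCT identifies $KK(A,A_1)$ with the group of graded homomorphisms $K_*(A)\to K_*(A_1)$.

Choose a linear idempotent $\lambda$ on $K_0(A_1)$ with kernel $\ker\rho$ and with $\lambda([1])=[1]$. Let $\lambda=0$ on $K_1(A_1)$, and put
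$$
\kappa_1=\lambda\circ\iota_*,\qquad\kappa_2=n\iota_*-(n-1)\kappa_1.
$$
Both maps preserve $[1]$, and $\rho\circ\kappa_i=\rho\circ\iota_*$ on $K_0(A)$. By comparison, they send nonzero positive elements to nonzero positive elements. By Theorem \ref{E}, they are induced by unital homomorphisms $\varphi_1,\varphi_2:A\to A_1$.

Since $\beta$ fixes all traces, $\iota_*\circ\beta_*-\iota_*$ maps $K_0(A)$ into $\ker\rho$. Thus $\kappa_1\circ\beta_*=\kappa_1$. Also
$$
\psi=\diag(\varphi_1,\dots,\varphi_1,\varphi_2):A\to A_1\otimes M_n
$$
agrees with $a\mapsto a\otimes1$ on $K$-theory. Theorem \ref{U} gives unitaries $z_0\in A_1$ and $V\in A_1\otimes M_n$ with
$$
\varphi_1(\beta(a))z_0\approx_{\dt/3}z_0\varphi_1(a),\qquad V\psi(a)V^*\approx_{\dt/3}a\otimes1\qquad(a\in\G\cup\beta(\G)).
$$
Put $r=V\diag(1,\dots,1,0)V^*$ and $z=V\diag(z_0,\dots,z_0,0)V^*$. Every tracial state takes the value $1/n$ on $1-r$. So, identifying $a$ with $a\otimes1$, the inequalities (\ref{eI}) hold in $A\otimes Q\otimes M_n$. After a small perturbation of the projection $r$ and the unitary $z$ of its corner, they hold in $A\otimes M_N$ for some $N$.

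Take $h$ from Lemma \ref{Ld} and define a homomorphism $\sigma:A\otimes M_N\to A^\infty$ by $\sigma(a\otimes x)=ah(x)$. It is an $A$-bimodule map, and $\tau\circ\sigma$ is a tracial state for every $\tau\in T_\infty$. Hence $\sigma(r)$ and $\sigma(z)$ satisfy (\ref{eI}) in $A^\infty$, with $\tau$ ranging over $T_\infty$. Lift them and take a late term of the sequence.
\end{proof}

Together with Theorem \ref{TA}, this gives a statement which contains \cite[Theorem 4.5]{Lin}.

\begin{thm}\label{TB}
Let $A$ be amenable, satisfy the UCT and have $TR(A)=0$. Let $\af$ have the tracial Rokhlin property and let $J\ge1$. If $\tau\circ\af^J=\tau$ for all $\tau\in T(A)$, then $TR(A\rtimes_\af\Z)=0$. The hypothesis on traces holds whenever
\begin{itemize}
\item[$(*)$] $\af^J_{*0}$ fixes pointwise a subgroup $G\subset K_0(A)$ with $\rho_A(G)$ dense in $\rho_A(K_0(A))$.
\end{itemize}
\end{thm}

\begin{proof}
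The first assertion follows from Lemma \ref{Lt} and Theorem \ref{TA}. Under $(*)$, the traces $\tau$ and $\tau\circ\af^J$ agree on $G$. By density they agree on all projections, and by real rank zero they are equal.
\end{proof}

Cyclic towers have played no part so far, but the same rotation produces them.

\begin{thm}[{\cite[Theorem 4.2]{Lin}}]
Let $A$ be amenable, satisfy the UCT and have $TR(A)=0$. If $\af$ has the tracial Rokhlin property and $(*)$ holds for some $J\ge1$, then $\af$ has the tracial cyclic Rokhlin property.
\end{thm}

\begin{proof}
First note that, given $\eta>0$, every projection $r\in A$ has a subprojection $r'$ with $[r']\in G$ and $\tau(r-r')<\eta$ for all $\tau\in T(A)$. Indeed, if $r\ne0$, remove from $r$ a small nonzero projection and approximate the trace of what is left. This gives $\gamma\in G$ with
$$
\max\{0,\tau(r)-\eta\}<\rho_A(\gamma)(\tau)<\tau(r)\qquad(\tau\in T(A)),
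$$
and comparison provides $r'\le r$ with $[r']=\gamma$.

Fix $n\ge1$. Since $\af^J$ fixes all traces, Lemma \ref{Lt} lets us use the construction in the proof of Theorem \ref{TA}. We do so with $\F=\F^*$ and with $m$ a multiple of $J(n+1)$. Lift $b\mapsto bq$ to homomorphisms $\psi_\nu:B\to A$, and let $\{d^{(l)}_{ij}\}$ be matrix units for $B$. Following the idea of \cite[Lemma 3.1]{Lin}, choose subprojections $r^{(l)}_\nu\le\psi_\nu(d^{(l)}_{11})$ as above, with $\eta=1/\nu$. Cut $\psi_\nu$ down by the projection
$$
\sum_{l,i}\psi_\nu(d^{(l)}_{i1})\,r^{(l)}_\nu\,\psi_\nu(d^{(l)}_{1i}),
$$
and replace $q$ by the class of this sequence of projections. The new $q$ commutes with $B$, lies under $pe$, and satisfies $\tau(pe-q)=0$ for all $\tau\in T_\infty$. So (\ref{exy}) and (\ref{eg}) remain valid, and now $(\psi_\nu)_{*0}$ has range in $G$.

Therefore $\psi_\nu$ and $b\mapsto\af^{-k}(\psi_\nu(wbw^*))$ agree on $K_0(B)$. By stable rank one they are unitarily equivalent. This gives $t\in A^\infty$ with $t^*t=q$ and $tbt^*=y_0by_0^*$ for all $b\in B$. Then $s=y_0^*t$ is a unitary of $qC^\infty q$ which commutes with $B$, and $y_js=u^jt$. For $0\le j\le k$ put
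$$
\tilde v_j=(\sin\theta_j)\,x_j+(\cos\theta_j)\,y_js=u^j\big((\sin\theta_j)\,q+(\cos\theta_j)\,t\big),\qquad p_j=\tilde v_j\tilde v_j^*.
$$
The second expression shows that $p_j$ is a projection in $A^\infty$, equivalent there to $q_j$. The projections $p_0,\dots,p_{k-1}$ are mutually orthogonal, and $p_k=q_k=p_0$.

By (\ref{exy}), $\|a\tilde v_j-\tilde v_jb_j\|<3\dt$ for $a\in\F$ and $j<k$. As $\F=\F^*$, this gives $\|p_ja-ap_j\|<3\dt$. Also $\|\tilde v_j-u^*\tilde v_{j+1}\|\le\pi/(2m)$, so $\|p_j-\af(p_{j+1})\|\le\pi/m$. The differences $p_j-\af(p_{j+1})$ vanish for $j\ge m$. For $j<m$ they lie in the mutually orthogonal corners determined by $q_j+q_{k+j}$.

For $l\in\Z/(n+1)\Z$, let $P_l$ be the sum of the $p_j$ with $0\le j<k$ and $j\equiv-l\pmod{n+1}$. Since $n+1$ divides $k$, we obtain
$$
\|\af(P_l)-P_{l+1}\|<2\ep,\qquad\|P_la-aP_l\|<\ep,\qquad\tau\Big(1-\sum_lP_l\Big)=\tau(g)<2\ep
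$$
for all $l$, $a\in\F$ and $\tau\in T_\infty$. Lifting the $P_l$ and using comparison, we get a cyclic tower in $A$ whose complement is equivalent to a subprojection of $f$. By real rank zero, $f$ can be chosen in any prescribed nonzero hereditary \SCA\ of $A$.
\end{proof}

\end{document}
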